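\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist{itemsep=4pt, topsep=4pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\SL}{\mathrm{SL}(2,\bR)}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vol}{vol}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Turning angles and invariant measures]{Turning angles and invariant
measures on strata of twisted holomorphic $1$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

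\begin{document}

\begin{abstract}
We give a short proof of the theorem of Apisa and Salter that explicit covers
of strata of twisted holomorphic $1$-forms carry $\SL$-invariant Lebesgue class
measures. A framing assigns a turning angle to each corner of a triangulation.
These angles normalize Lebesgue measure on the space of twisted periods, and the
normalization survives flips because angles add. This replaces the computation
of twisted cohomology of mapping class groups in the original proof, and it
works in every genus. Residueless poles are handled with embedded half-planes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected oriented surface $\Sigma$ of genus $g$ and a set $C$ of
$n$ \emph{cone points} on it. A \emph{twisted holomorphic $1$-form} consists of
a complex structure on $\Sigma$, an oriented flat real line bundle $L$ on
$\Sigma\setminus C$, and a nowhere zero holomorphic $1$-form $\omega$ on
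$\Sigma\setminus C$ with values in $L\otimes\bC$. Near each $c\in C$ one
requires that
\[
\omega=z^{\kappa_c-1}u(z)\,dz,\qquad \kappa_c\in\bZ+i\bR,
\]
in a flat frame of $L$, with $u$ holomorphic and $u(0)\neq0$. Local primitives
of $\omega$ differ by maps $w\mapsto aw+b$ with $a>0$, so they are the charts
of a \emph{dilation surface}. The group $\SL$ acts by postcomposing the charts.
We write $\chi$ for the holonomy of $L$. The surfaces with $\chi=1$ are the
\emph{translation surfaces}.

A cone point with $\kappa_c\in\bZ$ is an \emph{integral zero} if $\kappa_c\ge1$
and an \emph{integral pole} otherwise. A \emph{restricted stratum} is obtained
by fixing $\kappa$ and fixing which integral poles have zero residue. Write
\[
C=P\sqcup T\sqcup S,
\]
where $P$ is the set of integral zeros, $T$ is the set of residueless integral
poles, and $S$ is the rest. We assume that $P$ is nonempty and fix $p\in P$. Our
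surfaces are \emph{scaled}, i.e.\ they come with a positive vector in the fiber
of $L$ over $p$.

The horizontal direction is a nowhere zero vector field on $\Sigma\setminus C$,
whose homotopy class is the \emph{framing} of the surface. Fix a framing $\eta$,
and let $\Mod[\eta]$ be its stabilizer in the pure mapping class group of
$(\Sigma,C)$. Let $\wt\Omega$ be the space of marked scaled surfaces in the
restricted stratum that have framing $\eta$ and are not translation surfaces.
Away from translation surfaces, the stratum is a disjoint union of quotients
$\wt\Omega/\Mod[\eta]$. The cover corresponding to a subgroup
$\Gamma\le\Mod[\eta]$ is $\wt\Omega/\Gamma$.

Motivated by a question of Ghazouani, Apisa and Salter \cite{AS} constructed an
analogue of Masur-Veech measure on such a cover. To describe the cover, fix a
tree of arcs with vertex set $P$ and an arc $\gamma_s$ from $p$ to each
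$s\in S$. Fix also a tree of arcs $\beta_i$ with vertex set $S$, chosen so that
each $\beta_i$ is homologous in $H_1(\Sigma,C)$ to a difference
$\gamma_s-\gamma_{s'}$. Finally, fix any \emph{relative framing} $\xi$, i.e.\ a
vector field with singularities at $P$ that is radial at $S$ (see Section
\ref{SS:rel}).

\begin{thm}\label{T:main}
Let $\Gamma$ be the group of elements of $\Mod[\eta]$ that preserve
\begin{enumerate}
\item the classes in $H_1(\Sigma\setminus S,P)$ of the arcs of the tree on $P$,
\item the classes in $H_1(\Sigma,C)$ of the arcs $\gamma_s$, and
\item the winding numbers of the arcs $\beta_i$ with respect to $\xi$.
\end{enumerate}
Then $\wt\Omega/\Gamma$ carries a fully supported $\SL$-invariant Lebesgue class
measure. The measure is locally finite, and it has a smooth positive density if
$T$ is empty.
\end{thm}

This is \cite[Theorem 1.1]{AS}, with the choices made explicit and with the
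homology groups read off from the proof given there. That statement also
discards the homothety surfaces, those whose affine monodromy has a global fixed
point. They form a closed invariant subset of $\wt\Omega$, so our measure
restricts to their complement. As a special case we recover
\cite[Corollary 1.2]{AS}.

\begin{cor}
If $S$ is empty, then the cover is defined by (1) alone. If moreover $P$ is a
single point, then no cover is needed.
\end{cor}

Here is the plan of the proof. Let $M$ be the compact surface obtained from
$\Sigma$ by removing a small open disk about each point of $S$. Local
coordinates on $\wt\Omega$ are given by $\chi$ and by the class of $\omega$ in
$H^1(M,P;L)\otimes\bR^2$. Any Lebesgue measure on $H^1(M,P;L)$ gives an
$\SL$-invariant one on this tensor product. The whole problem is to normalize
these measures compatibly with changes of marking. A relative framing does this.

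\begin{thm}\label{T:vol}
Let $L$ be an oriented flat real line bundle on $M$ with nontrivial holonomy,
and with a norm on the fiber over each point of $P$. Every relative framing
$\zeta$ determines a Lebesgue measure $\vol_\zeta$ on $H^1(M,P;L)$. It depends
smoothly on $L$ and the norms. It is natural under diffeomorphisms of $M$ that
preserve orientation and fix $P$ and a neighborhood of $\partial M$ pointwise.
\end{thm}

Condition (1) supplies the norms. When $T$ is empty, the three conditions imply
that $\Gamma$ fixes a relative framing, and Theorem \ref{T:main} follows. When
$T$ is nonempty there may be no fixed relative framing. In that case the flat
geometry near the poles selects finitely many relative framings for each
surface, and we add up their measures.

\subsection{Comparison with the original proof}
In \cite{AS} the Jacobian of the mapping class group action on periods is
treated as a crossed homomorphism. It is shown to be a monomial using the
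Nullstellensatz, and is then identified by computing the first cohomology of
mapping class groups with coefficients in the homology of a punctured surface.
None of this is needed here, and we use no result of \cite{AS} in the proof.
Apart from textbook facts, we rely on the description of strata in \cite{ABW1}
and on the flip connectivity of triangulations \cite{Hat}. Both are stated
below. We do not reprove the other theorems of \cite{AS}.

Our treatment of residueless poles has no counterpart in \cite{AS}, where the
measure is always pulled back from an invariant measure on the space of periods.
Remark \ref{R:poles} explains why some additional argument is needed when $T$ is
nonempty.

\subsection{Context}
The outline of pulling back a product measure under the period map is that of
\cite{AS}, and goes back to Masur and Veech. The measure $\vol_\zeta$ is a form
of Reidemeister torsion. That a vector field removes the indeterminacy of torsion
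is the idea behind Turaev's Euler structures \cite{Tur} (see also Farber-Turaev
\cite{FT}), and torsion was used as a measure on representation varieties of
surface groups by Witten \cite{Wit}. Theorem \ref{T:vol} should be viewed as an
elementary two-dimensional version of Turaev's construction. For a surface with
one boundary component, the link between such Jacobians and winding numbers is
contained in Morita's computation of the determinant of the Magnus representation
(see \cite[Section 4.4]{Sak}) together with work of Furuta and Trapp
\cite{Tra}. See Kawazumi \cite{Kaw} for recent work on these cocycles.

Period coordinates are due to Veech \cite{Vee}, and in the present generality to
Apisa (see \cite[Section 5]{AS}, and also \cite{ABW2}). We include a proof by the
usual infinitesimal argument. The half-planes of Section \ref{SS:poles} stand in
for the polar domains of meromorphic differentials (see Tahar \cite{Tah}), and
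our use of them is in the spirit of Veech's argument with immersed disks,
presented by Duryev-Fougeron-Ghazouani \cite{DFG}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Framed surfaces}

If $g=0$ and $|S|\le1$, then every character is trivial and there is nothing to
prove. We therefore assume that $g\ge1$ or $|S|\ge2$. In particular
$\Sigma\setminus C$ is hyperbolic. Coefficients are $\bZ$ unless indicated.

\subsection{Relative framings}\label{SS:rel}
Choose a Riemannian metric on $M$. A \emph{relative framing} is a nowhere zero
vector field $\zeta$ on $M\setminus P$ that equals the outward unit normal along
$\partial M$, taken up to homotopy through such fields. The \emph{turning} of an
immersed path in $M\setminus P$ is the total change in the angle from $\zeta$ to
its velocity, divided by $2\pi$. For an arc $\beta$ that meets $\partial M$
orthogonally at both ends, this is its \emph{winding number} $W_\zeta(\beta)$.

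We represent mapping classes by diffeomorphisms that are the identity near the
removed disks. A twist in a collar of $\partial M$ carries a field transverse to
the circles of the collar to another such field, so it preserves every relative
framing. Hence mapping classes act on relative framings.

A class $\phi\in H^1(M,\partial M)=H^1(\Sigma,S)$ is a homotopy class of maps
$(M,\partial M)\to(S^1,1)$. Rotating $\zeta$ by such a map gives a relative
framing $\zeta+\phi$, and
\begin{equation}\label{E:wind}
W_{\zeta+\phi}(\beta)=W_\zeta(\beta)-\phi(\beta).
\end{equation}
Two relative framings with the same indices at the points of $P$ differ in this
way, since the angle between them has degree zero about each of these points.

\subsection{Turning at corners}
Let $V$ consist of $P$ and one fixed point on each component of $\partial M$. A
\emph{decomposition} is a cell structure on $M$ with vertex set $V$, whose edges
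are smooth and leave each vertex in distinct directions. We always view an edge
as a closed interval and a face as a closed polygon, before any identifications
are made. Triangulations, in which self-folded triangles are allowed, exist by
our assumption on $g$ and $S$.

Fix a decomposition, a vector field representing $\zeta$, and a point $m_e$
inside each edge $e$. Let $k$ be a corner of a face, lying between consecutive
sides $e$ and $e'$ of its positively oriented boundary. Define $\epsilon_k$ to be
the turning of the path that follows this boundary from $m_e$ to $m_{e'}$, with
the corner rounded off inside the face. The same definition applies to a union
of consecutive corners at a vertex. For a Euclidean polygon and a constant vector
field, $2\pi\epsilon_k$ is the exterior angle.

\begin{lem}\label{L:corners}
The numbers $\epsilon_k$ have the following properties.
\begin{enumerate}[label=(\alph*)]
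\item Their sum over the corners of a face is $1$.
\item If an edge divides $k$ into $k_1$ and $k_2$, then
$\epsilon_{k_1}+\epsilon_{k_2}=\epsilon_k+\frac12$.
\item Their sum over the corners at a vertex $v\in\partial M$ of valence $r$ is
$\frac{r-2}{2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The rounded boundary of a face bounds a disk on which $\zeta$ does not vanish,
so (a) is Hopf's Umlaufsatz. In (b), one path ends by running out along the
dividing edge and the other begins by running back. Joining them by a clockwise
half turn gives a path regularly homotopic to the path for $k$. For (c), apply
(b) $r-2$ times to merge all the corners at $v$. The resulting path runs along
$\partial M$, where $\zeta$ is normal, so its turning is zero.
\end{proof}

\section{The period bundle: Theorem \ref{T:vol}}

\subsection{Basics}\label{SS:bundle}
Let $\cX$ be the set of nontrivial characters $H_1(M)\to\bR_{>0}$ whose values
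on the boundary circles are those prescribed by $\kappa$. It is an open subset of
an affine space over $H^1(\Sigma;\bR)$. Mapping classes act by affine maps with
symplectic linear part, so they preserve a Lebesgue measure $d\chi$ on $\cX$.
(If $g=0$, this is a point mass.)

For $\chi\in\cX$, let $L_\chi$ be the flat line bundle with holonomy $\chi$ and a
distinguished positive vector over $p$. It is unique up to unique isomorphism.
We have $H^0(M,P;L_\chi)=0$ because $P\neq\emptyset$. We also have
$H^2(M,P;L_\chi)=0$, because either $M$ has boundary or this group is dual to
$H^0(M;L_\chi^*)=0$. The cellular coboundary maps therefore have constant rank,
and the spaces
\[
Z_\chi:=H^1(M,P;L_\chi)
\]
form a smooth vector bundle over $\cX$ of rank $2g-2+|P|+|S|$. The \emph{period
bundle} $\cV\to\cX$ has fibers $Z_\chi\otimes\bC=Z_\chi\otimes\bR^2$. Mapping
classes act on it, and $\SL$ acts through the factor $\bR^2$.

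\subsection{Fiberwise volumes}
Let $L$ and $\zeta$ be as in Theorem \ref{T:vol}. Choose a decomposition, and
choose norms on the fibers of $L$ over $V\setminus P$, so that there is a norm at
every vertex. For a cell $\Delta$, let $L_\Delta$ be the line of flat sections
over $\Delta$. For an edge $e$ with ends $e_\pm$, and for a face $F$, define
\begin{equation}\label{E:norms}
\|\sigma\|_e=|\sigma(e_-)|^{1/2}\,|\sigma(e_+)|^{1/2},
\qquad
\|\sigma\|_F=\prod_{\text{corners $k$ of $F$}}|\sigma(k)|^{\epsilon_k}
\end{equation}
for $\sigma\neq0$. These are norms on $L_e$ and $L_F$, by Lemma
\ref{L:corners}(a). The cellular cochain complex of $(M,P)$ is
\[
\bigoplus_{v\in V\setminus P}L_v\xrightarrow{\ \delta^0\ }
\bigoplus_eL_e\xrightarrow{\ \delta^1\ }\bigoplus_FL_F ,
\]
and the norms give a product Lebesgue measure on each term. As above, $\delta^0$
is injective and $\delta^1$ is surjective. In a short exact sequence of vector
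spaces, Lebesgue measures on two terms determine one on the third by Fubini's
formula. So we obtain a Lebesgue measure first on $\ker\delta^1$ and then on
$\ker\delta^1/\operatorname{im}\delta^0=H^1(M,P;L)$. This is $\vol_\zeta$.

Note that multiplying the norm on one line $L_\Delta$ by $\lambda$ multiplies
$\vol_\zeta$ by $\lambda$ if $\Delta$ is an edge, and by $\lambda^{-1}$
otherwise.

\subsection{Proof of Theorem \ref{T:vol}}
Smooth dependence is clear from the construction. Naturality will follow once we
know that $\vol_\zeta$ does not depend on the auxiliary choices, since a
diffeomorphism carries one set of choices to another.

\para{Step 1: the norms on the boundary}
Multiply the norm at a vertex $v\in\partial M$ of valence $r$ by $\lambda$. The
edges contribute a factor $\lambda^{r/2}$ to $\vol_\zeta$, the faces contribute
$\lambda^{-(r-2)/2}$ by Lemma \ref{L:corners}(c), and $v$ contributes
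$\lambda^{-1}$. The product is $1$.

\para{Step 2: continuous changes}
Deform the vector field, the metric, the edges, and the points $m_e$, keeping
the field normal to $\partial M$. Let $2\pi\theta_e$ be the resulting change in
the angle from $\zeta$ to $e$ at $m_e$. It is the same for both orientations of
$e$, and it is zero if $e\subset\partial M$. At a corner between consecutive
sides $e$ and $e'$, the number $\epsilon_k$ changes by $\theta_{e'}-\theta_e$.
Hence $\log\|\sigma\|_F$ changes by
\[
\sum_{\text{sides $e$ of $F$}}\theta_e\,
\log\frac{|\sigma(\text{start of }e)|}{|\sigma(\text{end of }e)|}.
\]
The ratio does not depend on $\sigma$, and it is inverted when $e$ is reversed.
Each interior edge occurs as a side exactly twice, with opposite orientations.
So these changes sum to zero over the faces, and $\vol_\zeta$ is unchanged.

\para{Step 3: deleting an edge}
Suppose that $e$ lies between distinct faces $F_1$ and $F_2$, and delete it to
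form a face $F$. Take a nonzero $\sigma\in L_F$ and use it as a basis of each of
$L_e$, $L_{F_1}$, $L_{F_2}$, and $L_F$. Let $x$ be the $e$-coordinate of a
cochain. With suitable orientations, its coboundary is $x+a_1$ on $F_1$ and
$-x+a_2$ on $F_2$, where $a_1$ and $a_2$ do not involve $x$. After the deletion,
the coboundary on $F$ is $a_1+a_2$.

Replace the coordinate $x$ by $x+a_1$, and replace the $F_2$-coordinate by the
sum of the $F_1$- and $F_2$-coordinates. Both substitutions have determinant one.
They split $\delta^1$ as the direct sum of the new coboundary map and the
identity map of $\bR$. The two decompositions would therefore give the same
measure if $\sigma$ had norm one in all four lines. For the actual norms, they
give the same measure provided that
\[
\|\sigma\|_{F_1}\,\|\sigma\|_{F_2}=\|\sigma\|_F\,\|\sigma\|_e .
\]
By \eqref{E:norms}, this is Lemma \ref{L:corners}(b) applied at the two ends
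of $e$.

\para{Step 4: flips}
A \emph{flip} deletes an edge between two distinct triangles and inserts the
other diagonal of the resulting quadrilateral. Any two triangulations of a
compact connected surface with the same vertex set, which meets every boundary
component, are related by flips and isotopy (Hatcher \cite{Hat}; see also
\cite[Section 3]{FST}). By Steps 2 and 3, all triangulations give the same
measure $\vol_\zeta$. \qed

\section{Dilation surfaces}

\subsection{Holonomy and periods}
We use the following description of strata, due to Veech \cite{Vee} and
Apisa-Bainbridge-Wang \cite[Theorems 1.2 and 1.3]{ABW1}. Fix $\kappa$ and a
framing $\eta$ with the indices that $\kappa$ prescribes. Then every point of the
Teichm\"uller space $\mathcal T_{g,n}$ carries a twisted $1$-form with these data.
It is unique up to a constant factor and varies real analytically. Thus marked
scaled surfaces with these data, and with no condition on residues, form a
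$\bC^\times$-bundle over $\mathcal T_{g,n}$, of real dimension $6g-4+2n$.

For a surface in $\wt\Omega$, the closed form $\omega$ has no residue at $T$, so
it has a class in $Z_\chi\otimes\bC$. This defines the \emph{period map}
\[
\Phi\colon\wt\Omega\to\cV,\qquad \Phi=(\chi,[\omega]),
\]
which is equivariant under $\Mod[\eta]$ and $\SL$.

\begin{prop}\label{P:periods}
The space $\wt\Omega$ is a manifold and $\Phi$ is a local diffeomorphism.
\end{prop}

\begin{proof}
Drop the conditions on residues, and define $\widehat\cV$ like $\cV$ but with
$S\cup T$ in place of $S$. The period map $\widehat\Phi$ to $\widehat\cV$ is a
smooth map between manifolds of dimension $6g-4+2n$. The classes with no residue
at $T$ form the subbundle $\cV\subset\widehat\cV$, and $\wt\Omega$ is open in
$\widehat\Phi^{-1}(\cV)$. So it suffices to show that $\widehat\Phi$ is an
immersion.

We first make a local observation. Let $h$ be a smooth section of $L\otimes\bC$
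over $\Sigma\setminus C$ that tends to zero at $P$. Suppose that near each
$c\in C$, the form $dh$ is $z^{\kappa_c-1}dz$ times a holomorphic function.
\emph{Then the vector field $h/\omega$ extends smoothly to $\Sigma$ and vanishes
on $C$.} Indeed, termwise integration gives $h=z^{\kappa_c}h_0(z)+a\log z+b$
with $h_0$ holomorphic, where $a=0$ unless $c$ is an integral pole. Since $h$ is
a single-valued section, $a=0$ in that case too, and $b=0$ if $c$ is not
integral. At an integral zero $b=0$ by hypothesis, and at an integral pole $b$
can be absorbed into $h_0$. So $h/\omega=(zh_0/u)\,\partial_z$.

Now take a smooth path $\omega_\tau$ along which the derivative of
$\widehat\Phi$ vanishes at $\tau=0$. Trivialize the family so that a fixed
coordinate near each cone point is holomorphic for all $\tau$. Let $w_\tau$ be
the primitive of $\omega_\tau$ on the universal cover of $\Sigma\setminus C$ that
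vanishes at a chosen lift of $p$. Its affine monodromy and its values at the
lifts of $P$ are constant to first order. Hence the derivative $\dot w$ at
$\tau=0$ is a section to which the observation applies. The Beltrami
differential $\bar\partial w_\tau/\partial w_\tau$ has derivative
$\bar\partial(\dot w/\omega)$, so the tangent vector of the path projects to zero
in $\mathcal T_{g,n}$.

The tangent vector is therefore an infinitesimal rescaling of $\omega$. If it
were nonzero, then $[\omega]$ would vanish, and the observation would apply to
$w_0$ itself. This would give a nonzero holomorphic vector field vanishing on
$C$, which is impossible since $2g-2+n>0$.
\end{proof}

\subsection{Half-planes at residueless poles}\label{SS:poles}
This subsection is needed only if $T$ is nonempty. Its purpose is to tie each
point of $T$ to $P\cup S$ by paths that do not depend on any choice.

\begin{prop}\label{P:poles}
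Let $t\in T$. To each $X\in\wt\Omega$ one can associate a nonempty set
$\cA_t(X)\subset H_1(\Sigma,C)$ of classes of paths from $P\cup S$ to $t$, so
that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\cA_t(AX)=\cA_t(X)$ for $A\in\SL$, and $\cA_t(fX)=f\cA_t(X)$ for
$f\in\Mod[\eta]$.
\item Every point of $\wt\Omega$ has a neighborhood on which the sets $\cA_t(X)$
are all contained in one finite set.
\item For each class $\alpha$, the set $\{X:\alpha\in\cA_t(X)\}$ is Lebesgue
measurable.
\end{enumerate}
\end{prop}

\begin{proof}
Near $t$ we have $\omega=dw$, where $w$ has a pole of some order $N\ge1$. So a
punctured neighborhood of $t$ is an $N$-fold cover of $\{|w|>R\}$ for some $R$.

\para{Extremal geodesics}
Each $\theta\in\bR/2\pi N\bZ$ determines a lift $G$ to this neighborhood of the
map $x+iy\mapsto e^{i\theta}(x+iy)$ on $\{x>R\}$. For each $y$, extend
$x\mapsto G(x+iy)$, as an affinely parametrized geodesic of $X\setminus C$, to
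its maximal interval $(\ell(\theta,y),\infty)$. The function $\ell$ is upper
semicontinuous, is at most $R$, and equals $-\infty$ for $|y|>R$. The extended
map $G$ is complex affine in the dilation charts. Since $X\setminus C$ is
hyperbolic, Liouville's theorem shows that $G$ is not defined on all of $\bC$.
So $\ell(\theta,\cdot)$ attains a finite maximum $x_0$, at some $y_0$. In
particular $G$ is defined on the half-plane $H=\{x>x_0\}$. Put $z_0=x_0+iy_0$.
We call each geodesic $G(z_0+x)$, $x>0$, that arises in this way
\emph{extremal}. It tends to $t$ as $x\to\infty$.

The map $G$ is injective on $H$. Indeed, if $G(z_1)=G(z_2)$, then the geodesics
$G(z_1+x)$ and $G(z_2+x)$ leave the same point in the same direction. So
$G(z_1+x)=G(z_2+\lambda x)$ for some $\lambda>0$ and all $x\ge0$. As $G$ is
injective on $\{x>R\}$, taking $x$ large gives $\lambda=1$ and $z_1=z_2$.

\para{Their endpoints}
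Call a round disk $D$ in a chart of $X\setminus C$ \emph{small} if the concentric
disk of four times its radius $\rho$ lies in the same chart. Suppose that
$G(z_1)\in D$, where $z_1=z_0+x$. Near $z_1$, the map $G$ is given in the chart
by an affine formula, with some expansion factor $\lambda$. This formula maps the
disk $B=\{|z-z_1|<3\rho/\lambda\}$ into the chart. The geodesic does not extend
to $z_0$, so $z_0\notin B$. As $z_0$ is the point of $\partial H$ closest to
$z_1$, we get $B\subset H$. Since $G(B)\supset\overline D$ and $G$ is injective,
the preimage of $\overline D$ in $H$ is a compact round disk.

Thus \emph{an extremal geodesic meets each small disk in at most one chord}, and
it leaves every compact subset of $X\setminus C$ as $x\to0$. It therefore
converges to a cone point $c$. The flat metric near a point of $T$ is complete,
while $x$ ranges over a bounded interval, so $c\in P\cup S$. We let $\cA_t(X)$ be
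the set of classes of extremal geodesics.

\para{Proof of (a)}
Equivariance under $\Mod[\eta]$ holds because the definition is intrinsic. Next,
every ray in $H$ from $z_0$ is joined to the horizontal one by arcs of circles
centered at $z_0$, and these arcs all have the same hyperbolic length in $H$. By
the Schwarz-Pick lemma their images have bounded hyperbolic length in
$X\setminus C$. So the image of every such ray runs from $c$ to $t$ and has the
same class. Now $X$ and $AX$ have the same affinely parametrized geodesics, and
$A$ carries $H$ to a half-plane of the same kind for $AX$. The ray from the image
of $z_0$ that is perpendicular to the new boundary comes from one of the rays
just considered. It starts at $c$, so it cannot be extended, and it is extremal
for $AX$. Hence $\cA_t(X)\subset\cA_t(AX)$, and equality follows by using
$A^{-1}$.

\para{Proof of (b)}
Represent a basis of $H^1(\Sigma,C;\bR)$ by closed forms that vanish near $C$.
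Cover their supports by finitely many small disks, which can be chosen to vary
smoothly with $X$ near a given point. An extremal geodesic meets each disk in at
most one chord. So the integrals of these forms along it are locally uniformly
bounded, and only finitely many integral classes can occur.

\para{Proof of (c)}
Locally we may choose $w$ and $R$ to depend continuously on $X$. Then $\ell$ is
upper semicontinuous in $(X,\theta,y)$. So the triples that give extremal
geodesics form a Borel set, on which the integrals above are Borel functions.
The set in (c) is thus locally the projection of a Borel set, and such
projections are Lebesgue measurable.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

For $q\in P$, let $\gamma_q$ be the path from $p$ to $q$ in the tree on $P$, so
that $\gamma_p$ is constant. By (1) and (2), $\Gamma$ fixes the class of
$\gamma_c$ in $H_1(\Sigma,C)$ for every $c\in P\cup S$.

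We begin by translating condition (3). Define
\[
\Xi=\{\xi+\phi:\ \phi\in H^1(\Sigma,S)\text{ and }\phi(\beta_i)=0
\text{ for all }i\}.
\]
For a relative framing $\zeta$, the angle from $\eta$ to $\zeta$ defines a class
\[
d(\zeta)\in H^1(\Sigma\setminus C)\cong H_1(\Sigma,C),
\]
where the isomorphism is Lefschetz duality. Write
$\partial d(\xi)=\sum_{c\in C}n_c\,c$, and note that $\sum n_c=0$.

\begin{lem}\label{L:Xi}
The group $\Gamma$ preserves $\Xi$, and $d$ is a $\Gamma$-equivariant bijection
from $\Xi$ to the set of classes in $H_1(\Sigma,C)$ with boundary $\sum n_c\,c$.
\end{lem}

\begin{proof}
Let $f\in\Mod[\eta]$ satisfy (2). Then $f$ fixes the classes $\beta_i$ in
$H_1(\Sigma,S)\subset H_1(\Sigma,C)$, so it preserves the group of $\phi$ that
vanish on them. The framings $f^{-1}\xi$ and $\xi$ have the same indices at $P$,
and $W_{f^{-1}\xi}(\beta_i)=W_\xi(f\beta_i)$. By \eqref{E:wind}, condition (3)
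holds exactly when $f^{-1}\xi\in\Xi$, i.e.\ when $f$ preserves $\Xi$. (In
particular $\Gamma$ is a group.) The map $d$ is equivariant because $f$ fixes
$\eta$.

Since the $\beta_i$ form a tree,
$H_1(\Sigma,S)=H_1(\Sigma)\oplus\bigoplus_i\bZ\beta_i$. So the classes $\phi$
that vanish on the $\beta_i$ map isomorphically to $H^1(\Sigma)$. The difference
$d(\xi+\phi)-d(\xi)$ is the Poincar\'e dual of the image of $\phi$. It therefore
runs bijectively over $H_1(\Sigma)=\ker\partial\subset H_1(\Sigma,C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $\chi\in\cX$, put a norm on the fiber of $L_\chi$ over $q\in P$ by
transporting the distinguished vector along $\gamma_q$ and giving it norm one.
If $f\in\Gamma$, then $f\gamma_q-\gamma_q$ is zero in $H_1(M)$ by (1), so $f$
respects these norms. For $\zeta\in\Xi$, Theorem \ref{T:vol} gives a smooth
positive measure
\[
\nu_\zeta=(\vol_\zeta\times\vol_\zeta)\,d\chi
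\]
on $\cV$, and $f_*\nu_\zeta=\nu_{f\zeta}$ for $f\in\Gamma$. Each $\nu_\zeta$ is
$\SL$-invariant, because $\SL$ fixes $\chi$ and acts on $Z_\chi\otimes\bR^2$ with
determinant one. By Proposition \ref{P:periods}, the pullbacks
$\mu_\zeta=\Phi^*\nu_\zeta$ are smooth positive $\SL$-invariant measures on
$\wt\Omega$, and $f_*\mu_\zeta=\mu_{f\zeta}$.

If $T$ is empty, then $\sum n_c\gamma_c$ is a $\Gamma$-invariant class with
boundary $\sum n_c\,c$. By Lemma \ref{L:Xi} it is $d(\zeta)$ for a
$\Gamma$-invariant $\zeta\in\Xi$. We take $\mu=\mu_\zeta$.

In general, let $E_\zeta$ be the set of $X\in\wt\Omega$ for which one can write
\[
d(\zeta)=\sum_{c\in P\cup S}n_c\gamma_c
+\sum_{t\in T}n_t\,(\gamma_{c(t)}+\alpha_t),
\]
where $\alpha_t\in\cA_t(X)$ and $c(t)$ is the starting point of $\alpha_t$. Every
sum of this form has boundary $\sum n_c\,c$. So Lemma \ref{L:Xi} and Proposition
\ref{P:poles} show that the sets $E_\zeta$, for $\zeta\in\Xi$, form a locally
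finite cover of $\wt\Omega$ by measurable $\SL$-invariant sets, and that
$fE_\zeta=E_{f\zeta}$ for $f\in\Gamma$. Therefore
\[
\mu=\sum_{\zeta\in\Xi}\mathbf 1_{E_\zeta}\,\mu_\zeta
\]
is invariant under $\Gamma$ and $\SL$. In local coordinates its density is
measurable and is locally bounded away from zero and infinity.

In either case $\mu$ is locally finite, fully supported, and of Lebesgue class.
Since $\Gamma$ acts properly discontinuously and commutes with $\SL$, it descends
to the required measure on $\wt\Omega/\Gamma$.
\end{proof}

\begin{rem}
If $T$ is empty and we take for $\xi$ the $\Gamma$-invariant framing found above,
then the tree in (3) may be replaced by any tree on $S$ without changing
$\Gamma$. Indeed, if $f\in\Mod[\eta]$ satisfies (1) and (2), then it fixes
$d(\xi)$. So $f^{-1}\xi-\xi$ vanishes on $H_1(\Sigma)$, and it is zero as soon as
it vanishes on one tree.
\end{rem}

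\begin{rem}\label{R:poles}
When $T$ is nonempty, $\cV$ may have no $\Gamma$-invariant measure that is
Lebesgue on the fibers. Suppose that $g\ge2$ and that the cone points are a zero
$p$ of order $a$ and a residueless pole $t$ of order $b$, so that
$\Gamma=\Mod[\eta]$. Let $f$ push $p$ around a nonseparating simple loop $\gamma$
a total of $b$ times, and push $t$ around a parallel loop $a$ times. The indices
of $\eta$ at $p$ and $t$ are $-a$ and $b$, so the two changes of framing cancel
and $f\in\Gamma$. This $f$ fixes every $\chi$. But by the point-pushing
computation in \cite[Section 3]{AS}, it acts on $Z_\chi$ with determinant
$\chi(\gamma)^{\pm b(2g-2)}$. This is why the relative framing must be allowed to
depend on $X$.
\end{rem}

\end{document}
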